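\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem \ref{strict}}
\newtheorem*{thmB}{Theorem \ref{classification}}
\newtheorem*{corA}{Corollary \ref{unimodular}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\def\A{\mathcal A}\def\B{\mathcal B}\def\C{\mathcal C}\def\M{\mathcal M}
\def\N{\mathcal N}\def\Pt{\mathcal P}\def\T{\mathcal T}\def\Z{\mathcal Z}
\def\Se{\mathbb S}\def\DD{\mathbb D}\def\one{\mathbf 1}\def\ot{\otimes}
\def\id{\mathrm{id}}\def\ev{\mathrm{ev}}\def\coev{\mathrm{coev}}
\def\tr{\mathrm{tr}}\def\Inv{\mathrm{Inv}}\def\Vect{\mathrm{Vec}}
\def\Rep{\mathrm{Rep}}\def\iHom{\underline{\mathrm{Hom}}}

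\title{Pivotal Morita classes and the anomaly\\ of the Drinfeld center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We classify pivotal finite tensor categories up to pivotal Morita equivalence in terms of their Drinfeld centers, in any characteristic. A pivotal structure on a Drinfeld center has an anomaly, a root of unity that can be read off from any Lagrangian algebra. The pivotal center is a complete invariant, and a pivotal structure on a center comes from some pivotal category in the Morita class precisely if its anomaly is $1$.

This is a case of a theorem on all powers of the double dual. Their trivializations up to conjugation form an abelian group with a Morita invariant quadratic form, and a subgroup can be turned into genuine trivializations by a single Morita equivalence if and only if it is isotropic. Applied to the Radford isomorphism, the theorem decides which finite tensor categories are Morita equivalent to unimodular ones. It also shows that the representation category of a finite-dimensional Hopf algebra is Morita equivalent to a pivotal category if and only if the Hopf algebra has a modular pair in involution.
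\end{abstract}

\tableofcontents

\section{Introduction}

A symmetric Frobenius structure on a finite-dimensional algebra is really a structure on its Morita class. It amounts to a trivialization of the Nakayama functor, and so it passes to every Morita equivalent algebra. One categorical level higher this breaks down. A pivotal structure on a finite tensor category $\A$ passes along a Morita equivalence only if the relevant module category is itself pivotal. What passes to the whole Morita class is the induced pivotal structure on the Drinfeld center $\Z(\A)$. There are thus two candidates for the notion of a pivotal Morita class. In this paper we determine exactly how they differ.

Pivotal Morita theory was set up by Fuchs, Galindo, Jaklitsch and Schweigert \cite{FGJS}. They characterize pivotal Morita equivalence by bicategories of pivotal modules, show that it preserves sphericality, and prove that pivotal Morita equivalent categories have equivalent pivotal braided centers \cite[Thm.\,5.16]{FGJS}. To make the last statement into a classification one needs its converse, and one needs to know which pivotal braided categories occur.

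Without pivotal structures, every braided equivalence of centers comes from a Morita equivalence. This is due to Etingof, Nikshych and Ostrik \cite{ENO2} for fusion categories, and in general to Shimizu and Yadav \cite{SY}, following work of Davydov--Nikshych and Ostrik--Utiralova. Shimizu and Yadav also match the module categories that are both pivotal and unimodular with symmetric Frobenius Lagrangian algebras. The obstruction to pivotality of a \emph{given} invertible bimodule is described in \cite{CJ+}, and the pivotal and ribbon structures on a center were classified by Shimizu \cite{Sh1,Sh2}. With these results the converse is a short step. Our main contribution is the solution of the existence problem: when is there \emph{some} module category on which the obstruction vanishes? The answer depends on a single root of unity.

\medskip

We now describe the results in the order in which they are proved. Section \ref{sec:background} collects conventions and the results that we quote. In Section \ref{sec:anomaly} we consider invertible objects $g\in\A$ together with a monoidal isomorphism between conjugation by $g$ and the $n$th power of the double dual, for $n\in\mathbb Z$. Their classes form a group $\Gamma(\A)$. We call a class \emph{strict} if $g\cong\one$, so that pivotal structures are the strict classes of degree $1$. Evaluating the isomorphism on $g$ itself gives a scalar $\kappa$, the \emph{anomaly}. Theorem \ref{invariance} shows that $\kappa$ is a quadratic form and that $(\Gamma(\A),\kappa)$ is a Morita invariant. Strictness is not Morita invariant, and Section \ref{sec:strict} determines when it can be achieved.

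\begin{thmA}
A subgroup $H\le\Gamma(\A)$ is carried to a group of strict classes by some Morita equivalence if and only if $\kappa|_H=1$.
\end{thmA}

The Radford isomorphism is a class $r_\A$ of degree $2$ whose underlying object is the distinguished invertible object. Yadav \cite{Ya} showed that the representation categories of Taft algebras are not Morita equivalent to unimodular categories. We obtain a numerical criterion that covers all cases.

\begin{corA}
A finite tensor category $\A$ is Morita equivalent to a unimodular one if and only if $\kappa(r_\A)=1$.
\end{corA}

In Section \ref{sec:center} we turn to centers. By a \emph{pivotal center} we mean a pivotal braided category $\C$ which, as a braided category, is equivalent to the center of a finite tensor category. Its pivotal structure corresponds to a class of degree $1$ and so has an anomaly $\kappa(\C)$. This number can be found inside $\C$. Over any Lagrangian algebra there is a unique invertible module on which the twist acts by a scalar, and that scalar is $\kappa(\C)^{-1}$ (Corollary \ref{lagrangian}). The classification reads as follows.

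\begin{thmB}
The Drinfeld center induces a bijection from pivotal Morita classes of pivotal finite tensor categories to equivalence classes of pivotal centers $\C$ with $\kappa(\C)=1$. The classes of spherical categories correspond to those $\C$ which are ribbon.
\end{thmB}

Section \ref{sec:examples} treats fusion categories and Hopf algebras. A complex modular fusion category is the center of a spherical fusion category, as a ribbon category, if and only if its Witt class is trivial and its Gauss sum is positive. For Hopf algebras, $\kappa=1$ is the modularity condition of Connes and Moscovici \cite{CM} on a pair in involution. The condition on the anomaly cannot be dropped. In characteristic zero every root of unity is the anomaly of a ribbon center, and there are categories with ribbon center whose Morita class contains no pivotal category at all.

Two of our tools have antecedents. In degree $1$ the anomaly is a version of the stability automorphism from Hopf cyclic theory; see \cite{HKS,HZ} for categorical treatments of the twisted centers that arise there. The algebra used for Theorem \ref{strict} is modeled on the group algebra of an isotropic group of invertible objects, as in de-equivariantization \cite{DGNO}. In our situation these objects need not be central in $\A$.

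\section{Background}\label{sec:background}

The ground field $\Bbbk$ is algebraically closed, of any characteristic. All tensor, multi-tensor and module categories are finite. Our general reference is \cite{EGNO}.

\subsection{Duals and invertible objects}

Monoidal categories are taken to be strict. The right dual $t^\vee$ comes with $\ev_t\colon t^\vee\ot t\to\one$ and $\coev_t\colon\one\to t\ot t^\vee$. We suppress the canonical isomorphisms $(s\ot t)^\vee\cong t^\vee\ot s^\vee$ and ${}^\vee(t^\vee)\cong t\cong({}^\vee t)^\vee$, and thus treat
\[ \Se:=(-)^{\vee\vee} \]
as a strict monoidal automorphism. The snake identities give $(\ev_t)^\vee=\coev_{t^\vee}$ and $(\coev_t)^\vee=\ev_{t^\vee}$. Hence
\begin{equation}\label{Sev}
\Se^n(\ev_t)=\ev_{\Se^nt},\qquad \Se^n(\coev_t)=\coev_{\Se^nt}\qquad(n\in\mathbb Z).
\end{equation}
The trace of $f\colon t\to\Se t$ is $\tr(f)=\ev_{t^\vee}\circ(f\ot\id)\circ\coev_t\in\mathrm{End}(\one)$.

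For an invertible object $u$ there is a unique isomorphism
\[ c_u\colon u\to\Se u\qquad\text{with}\qquad\tr(c_u)=\id_\one . \]
By uniqueness, $c$ is natural for isomorphisms and $c_{u\ot v}=c_u\ot c_v$. Composing such isomorphisms, or their inverses, gives $c^n_u\colon u\to\Se^nu$ for $n\in\mathbb Z$. Naturality implies $\Se(c_u)=c_{\Se u}$, so that $\Se^n(c^m_u)\circ c^n_u=c^{n+m}_u$.

Let $\A$ be a tensor category and $U$ a subgroup of the finite group $\Inv(\A)$ of classes of invertible objects. The direct sums of objects from $U$ form a pointed fusion category $\Pt_U\subseteq\A$, closed under subquotients. The isomorphisms $c_u$ extend to a pivotal structure $c$ on $\Pt_U$.

\subsection{Morita contexts}

A Morita equivalence from $\A$ to $\B$ is an indecomposable exact $\A$-module $\M$ together with an identification of $\B$ with the monoidal opposite of $\mathrm{Fun}_\A(\M,\M)$. Its Morita context is a two-object bicategory with duals \cite[Thm.\,4.2]{FGJS}. We regard it as a multi-tensor category
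\[ \T=\begin{pmatrix}\T_{++}&\T_{+-}\\ \T_{-+}&\T_{--}\end{pmatrix}
=\begin{pmatrix}\A&\M\\ \mathrm{Fun}_\A(\M,\A)&\B\end{pmatrix},\qquad \one=\one_+\oplus\one_- . \]
We use the following facts.
\begin{itemize}
\item[(M1)] For $i=\pm$, right multiplication is an equivalence from $\T$ to the category of $\T_{ii}$-module endofunctors of $\one_i\ot\T$ \cite[Thm.\,3.11, Prop.\,4.9]{FGJS}.
\item[(M2)] For $m\in\M$ one has $m\ot m^\vee=\iHom(m,m)$, and $\Se m$ is the value at $\one$ of the right adjoint of $\iHom(m,-)$. The restriction of $\Se$ to $\M$ is the relative Serre functor, as a twisted module functor \cite[Def.\,4.1, Sect.\,4.3]{FGJS}.
\item[(M3)] Let $p$ be a pivotal structure on $\A$. A pivotal structure on $\M$ is a natural isomorphism $\tilde p\colon\id_\M\to\Se$ with $\tilde p_{a\ot m}=p_a\ot\tilde p_m$. It induces a pivotal structure $q$ on $\B$, and by definition $(\A,p)$ and $(\B,q)$ are then \emph{pivotal Morita equivalent}. In this situation $\T$ has a pivotal structure that restricts to $p$ and $q$ \cite[Thm.\,5.9]{FGJS}.
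\item[(M4)] Let $\DD_\A$ be the distinguished invertible object of $\A$. The Radford isomorphism $\DD_\A\ot a\cong\Se^2a\ot\DD_\A$ of \cite{ENO1} extends to a natural isomorphism $\DD\ot t\cong\Se^2t\ot\DD$ on $\T$, compatible with tensor products, where $\DD=\DD_\A\oplus\DD_\B$ \cite[Thm.\,4.17]{FGJS}.
\item[(M5)] If $E$ is a simple algebra in $\A$, then the category $\A_E$ of right modules is indecomposable and exact \cite[Thm.\,7.1]{CSZ}. In this case $\B$ is the category of $E$-bimodules, acting by $\ot_E$.
\end{itemize}

\subsection{Drinfeld centers}

We write half-braidings as $\beta_t\colon z\ot t\to t\ot z$. The double dual of $(z,\beta)$ is $\Se z$, and its half-braiding with $\Se t$ is $\Se(\beta_t)$. A pivotal structure $P$ on $\Z(\A)$ determines the twist
\begin{equation}\label{twist}
\theta_z=(\id_z\ot\ev_{z^\vee})\circ(\id_z\ot P_z\ot\id)\circ(\beta_z\ot\id)\circ(\id_z\ot\coev_z),
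\end{equation}
and $P$ is called \emph{ribbon} if $\theta_{z^\vee}=(\theta_z)^\vee$ for all $z$.

A Morita context $\T$ induces Schauenburg's braided equivalence $\Sigma_\T\colon\Z(\A)\to\Z(\B)$, which sends $z$ to the module endofunctor $z\ot-$ of $\M$.

\begin{thm}[{\cite[Thm.\,B]{SY}}]\label{SY}
Every braided equivalence $\Z(\A)\to\Z(\B)$ is monoidally isomorphic to $\Sigma_\T$ for some Morita context $\T$ from $\A$ to $\B$.
\end{thm}

\section{Quasi-pivotal structures in a Morita context}\label{sec:anomaly}

\subsection{Transport along a Morita equivalence}

\begin{defi}
Let $\T$ be a multi-tensor category and $n\in\mathbb Z$. The category $\Z_n(\T)$ has as objects the pairs $(g,\gamma)$ of an object $g$ and a natural isomorphism $\gamma_t\colon g\ot t\to\Se^nt\ot g$ with
\begin{equation}\label{mult}
\gamma_{s\ot t}=(\id_{\Se^ns}\ot\gamma_t)\circ(\gamma_s\ot\id_t).
\end{equation}
Its morphisms are the morphisms of $\T$ that commute with $\gamma$. If $g$ is invertible we call $(g,\gamma)$ a \emph{quasi-pivotal structure of degree $n$}, and if $g\cong\one$ we call it \emph{strict}. The set of isomorphism classes of quasi-pivotal structures of degree $n$ is denoted by $\Gamma_n(\T)$, and $\Gamma(\T):=\coprod_n\Gamma_n(\T)$.
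\end{defi}

For invertible $g$, giving $\gamma$ is the same as giving the monoidal isomorphism
\begin{equation}\label{eta}
\eta_t=(\id\ot\coev_g^{-1})\circ(\gamma_t\ot\id_{g^\vee})\colon\quad g\ot t\ot g^\vee\longrightarrow\Se^nt .
\end{equation}
Such isomorphisms can be composed horizontally, and they pass to quasi-inverse functors. Hence $\Gamma(\T)$ is a group. The product of $x=(g,\gamma)$ of degree $n$ and $y=(h,\delta)$ of degree $m$ has underlying object $g\ot h$ and structure maps
\[ (xy)_t=(\gamma_{\Se^mt}\ot\id_h)\circ(\id_g\ot\delta_t). \]

For a tensor category $\A$ we have $\Gamma_0(\A)=\Inv(\Z(\A))$, while degree $1$ gives the quasi-pivotal structures of \cite{Sh1} and \cite[Rem.\,5.6]{FGJS}. Since automorphisms of $\one$ are scalars, the strict classes of degree $1$ are exactly the pivotal structures. The Radford isomorphism defines a class $r_\A\in\Gamma_2(\A)$. The category $\A$ is \emph{unimodular} if $r_\A$ is strict, and a pivotal structure $p$ is \emph{spherical}, in the sense of \cite{DSS,FGJS}, if $p^2=r_\A$.

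Now let $\T$ be a Morita context. The isomorphisms $\gamma_{\one_\pm}$ show that every $(g,\gamma)\in\Z_n(\T)$ has $g=g_+\oplus g_-$ with $g_+\in\A$ and $g_-\in\B$. We can therefore restrict to either corner.

\begin{prop}\label{transport}
The restriction functors $\Z_n(\A)\leftarrow\Z_n(\T)\to\Z_n(\B)$ are equivalences. They induce group isomorphisms $\Gamma(\A)\cong\Gamma(\T)\cong\Gamma(\B)$.
\end{prop}

\begin{proof}
As (M1) is symmetric, it suffices to treat $\A$. Put $\N=\one_+\ot\T$ and let $(a,\alpha)\in\Z_n(\A)$. Then $\alpha$ makes $\Phi=a\ot\Se^{-n}(-)$ an $\A$-module endofunctor of $\N$. By (M1) there are an object $g\in\T$ and a module isomorphism $\Phi\cong-\ot g$. This pair is unique up to unique isomorphism and is functorial in $(a,\alpha)$. Explicitly, we have natural isomorphisms $\varphi_m\colon a\ot m\to\Se^nm\ot g$, for $m\in\N$, with
\begin{equation}\label{phi1}
\varphi_{b\ot m}=(\id\ot\varphi_m)\circ(\alpha_b\ot\id_m)\qquad(b\in\A).
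\end{equation}
Fix $t\in\T$. By \eqref{phi1}, the maps $\varphi_{m\ot t}\circ(\varphi_m^{-1}\ot\id_t)$ form a module isomorphism from $-\ot g\ot t$ to $-\ot\Se^nt\ot g$, evaluated at $\Se^nm$. By (M1) there is a unique isomorphism $\gamma_t$ such that
\begin{equation}\label{phi2}
\varphi_{m\ot t}=(\id\ot\gamma_t)\circ(\varphi_m\ot\id_t)\qquad(m\in\N).
\end{equation}
Uniqueness shows that $\gamma$ is natural, satisfies \eqref{mult}, and commutes with the morphisms induced from $\Z_n(\A)$. So we have a functor $\Z_n(\A)\to\Z_n(\T)$.

For $m=\one_+$, equations \eqref{phi1} and \eqref{phi2} say that $\varphi_{\one_+}$ identifies $(a,\alpha)$ with the restriction of $(g,\gamma)$. If $(a,\alpha)$ is the restriction of $(g',\gamma')$, we may take $g=g'$ and $\varphi=\gamma'|_\N$, and then $\gamma=\gamma'$. Thus the functor is quasi-inverse to restriction. Finally, restriction respects products, and if $a$ is invertible then $\Phi$ is an equivalence, so that $g$ is invertible.
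\end{proof}

We write $\T_*\colon\Gamma(\A)\to\Gamma(\B)$ for the resulting isomorphism. For $n=0$ the equivalence just constructed is $\Sigma_\T$.

\begin{lem}\label{pme}
Let $p$ be a pivotal structure on $\A$. The module $\M$ admits a pivotal structure if and only if $\T_*(p)$ is strict. In that case the induced pivotal structure on $\B$ is $\T_*(p)$.
\end{lem}

\begin{proof}
If $\M$ is pivotal and induces $q$, then $\T_*(p)=q$ by (M3). Conversely, if $\T_*(p)$ is strict, then the extension of $p$ to $\T$ has underlying object $\one_+\oplus\one_-$. It is thus represented by a pivotal structure on $\T$ that extends $p$. By (M2), its restriction to $\M$ is a pivotal structure on $\M$.
\end{proof}

\subsection{The anomaly}

\begin{defi}
Let $\A$ be a tensor category. The \emph{anomaly} of $x=(g,\gamma)\in\Gamma_n(\A)$ is the scalar $\kappa(x)\in\Bbbk^\times$ defined by
\[ \gamma_g=\kappa(x)\;c^n_g\ot\id_g\colon\quad g\ot g\longrightarrow\Se^ng\ot g . \]
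\end{defi}

A strict class has anomaly $1$. If $g\in U\le\Inv(\A)$, then
\begin{equation}\label{tau}
\tau_a:=\big((c^n_a)^{-1}\ot\id_g\big)\circ\gamma_a\colon\quad g\ot a\to a\ot g\qquad(a\in\Pt_U)
\end{equation}
is a half-braiding on $\Pt_U$. We put $\rho(x):=(g,\tau)\in\Inv(\Z(\Pt_U))$. Naturality of $\gamma$ and the relation $\Se^n(c^m_a)\circ c^n_a=c^{n+m}_a$ give $\rho(xy)=\rho(x)\rho(y)$. By definition, $\kappa(x)$ is the self-braiding of $\rho(x)$.

The group $\Inv(\A)$ is not Morita invariant, so this description does not show that $\kappa$ is. For that we need to know how $\gamma$ behaves under double duals.

\begin{lem}\label{doubledual}
Let $(g,\gamma)$ be a quasi-pivotal structure of degree $n$ on a multi-tensor category. For all $t$ and all $k\in\mathbb Z$,
\[ \Se^k(\gamma_t)\circ(c^k_g\ot\id)=(\id\ot c^k_g)\circ\gamma_{\Se^kt}. \]
\end{lem}

\begin{proof}
It suffices to treat $k=1$, since the general case follows by iterating and inverting. A monoidal functor $G$ comes with isomorphisms $\xi^G_t\colon G(t^\vee)\to G(t)^\vee$, characterized by $\ev_{Gt}\circ(\xi^G_t\ot\id)=G(\ev_t)$. A monoidal isomorphism $\eta\colon F\to G$ satisfies $\xi^F_t=\eta_t^\vee\circ\xi^G_t\circ\eta_{t^\vee}$.

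Take $\eta$ as in \eqref{eta}. For $G=\Se^n$ we have $\xi^G=\id$ by \eqref{Sev}. For $F=g\ot-\ot g^\vee$, the map $F(\ev_t)$ is built from $\ev_g$, $\ev_t$ and $\coev_g^{-1}$, whereas $\ev_{Ft}$ is built from $\ev_g$, $\ev_t$ and $\ev_{g^\vee}$. Since $\ev_{g^\vee}\circ(c_g\ot\id)=\coev_g^{-1}$, we get $\xi^F_t=c_g\ot\id$. Hence $\eta_t^\vee\circ\eta_{t^\vee}=c_g\ot\id$. Using this for $t$ and for $t^\vee$ gives
\[ \eta_{\Se t}=\Se(\eta_t)\circ\big(c_g\ot\id_{\Se t}\ot(c_g^\vee)^{-1}\big). \]
Now insert \eqref{eta} and use $\Se(\coev_g)=\coev_{\Se g}=(c_g\ot(c_g^\vee)^{-1})\circ\coev_g$. After cancelling $\coev_g^{-1}$ and $\id_{g^\vee}$, we are left with $\gamma_{\Se t}=(\id\ot c_g^{-1})\circ\Se(\gamma_t)\circ(c_g\ot\id)$.
\end{proof}

\begin{thm}\label{invariance}
For a tensor category $\A$ the group $\Gamma(\A)$ is abelian, and $\kappa$ is a quadratic form on it whose values are roots of unity. For every Morita context $\T$ one has $\kappa\circ\T_*=\kappa$.
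\end{thm}

\begin{proof}
Let $x=(g,\gamma)$ and $y=(h,\delta)$ be quasi-pivotal structures of degrees $n$ and $m$ on a multi-tensor category. We claim that
\[ \sigma_{x,y}:=\big((c^n_h)^{-1}\ot\id_g\big)\circ\gamma_h\colon\quad g\ot h\to h\ot g \]
is an isomorphism $xy\to yx$. Naturality of $\gamma$ with respect to $\delta_t$ says
\[ \gamma_{\Se^mt\ot h}\circ(\id_g\ot\delta_t)=(\Se^n(\delta_t)\ot\id_g)\circ\gamma_{h\ot t}. \]
By \eqref{mult}, the left side equals $(\id\ot c^n_h\ot\id_g)\circ(\id\ot\sigma_{x,y})\circ(xy)_t$, and the right side equals
\[ \big([\Se^n(\delta_t)\circ(c^n_h\ot\id)]\ot\id_g\big)\circ(\id_h\ot\gamma_t)\circ(\sigma_{x,y}\ot\id_t). \]
By Lemma \ref{doubledual} for $y$, the last expression is $(\id\ot c^n_h\ot\id_g)\circ(yx)_t\circ(\sigma_{x,y}\ot\id_t)$. This proves the claim. In particular $\Gamma(\A)$ is abelian.

For $U=\Inv(\A)$, the function $\kappa$ is the pullback along $\rho$ of the self-braiding on the finite abelian group $\Inv(\Z(\Pt_U))$. The self-braiding is a quadratic form, and so its values are roots of unity.

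Finally let $x$ be a quasi-pivotal structure on a Morita context $\T$, with restrictions $x_\pm$. The automorphism $\sigma_{x,x}$ of $x^2$ acts on the summand $g_\pm\ot g_\pm$ by $\kappa(x_\pm)$. For a non-zero object $t\in\M$, the identity
\[ (\id\ot\sigma_{x,x})\circ(x^2)_t=(x^2)_t\circ(\sigma_{x,x}\ot\id_t) \]
therefore gives $\kappa(x_-)=\kappa(x_+)$.
\end{proof}

\section{Strictness up to Morita equivalence}\label{sec:strict}

By Theorem \ref{invariance}, a class with non-trivial anomaly is not strict in any member of the Morita class. There is no other obstruction, even if several classes are to be made strict at once.

\begin{thm}\label{strict}
Let $\A$ be a finite tensor category and $H\le\Gamma(\A)$ a subgroup. There is a Morita context $\T$ such that $\T_*(x)$ is strict for all $x\in H$ if and only if $\kappa(x)=1$ for all $x\in H$.
\end{thm}

\begin{proof}
Necessity follows from Theorem \ref{invariance}. Assume that $\kappa|_H=1$. Let $U\le\Inv(\A)$ be the group of underlying objects of the elements of $H$, and put $\Pt=\Pt_U$.

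\smallskip\noindent\emph{Step 1: a symmetry on $\Pt$.}
Consider the subgroup $K=\rho(H)$ of $\Inv(\Z(\Pt))$. All its elements have trivial self-braiding. The forgetful map $K\to U$ is onto by construction. An element of its kernel has the form $(\one,\chi)$ for a character $\chi$ of $U$. Tensoring $(g,\tau)\in K$ with it multiplies the self-braiding by $\chi(g)$. Hence $\chi(g)=1$ for all $g\in U$, and $K\to U$ is bijective.

The direct sums of objects from $K$ form a pointed braided fusion category with trivial quadratic form. By the classification of such categories \cite{JS}, it is equivalent to the category of $K$-graded vector spaces with its usual associator and symmetry. The forgetful functor identifies it with $\Pt$. So $\Pt$ acquires a symmetry $s$ for which it is equivalent to the usual symmetric category $\Vect_U$, and
\begin{equation}\label{sym}
\tau_a=s_{g,a}\qquad\text{whenever }(g,\tau)=\rho(x),\ x\in H,\ a\in\Pt .
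\end{equation}

\smallskip\noindent\emph{Step 2: the module category.}
Let $E=\bigoplus_{u\in U}u$ be the commutative algebra in $(\Pt,s)$ that corresponds to the group algebra of $U$. Every right $E$-module in $\Pt$ is a direct sum of copies of the simple module $m:=E$. An ideal of $E$ in $\A$ is a subobject of $E$ and thus lies in $\Pt$. So $E$ is a simple algebra in $\A$. By (M5), $\M=\A_E$ gives a Morita context $\T$. Let $\M_0=\Pt_E\subseteq\M$.

\smallskip\noindent\emph{Step 3: the Serre functor on $\M_0$.}
The functor $\iHom(m,-)\colon\M\to\A$ is the forgetful functor. Its right adjoint sends $\one$ to the right $E$-module $E^\vee$. This module lies in $\M_0$ and has the same length in $\A$ as $E$. Thus (M2) gives
\[ \Se m\cong m\qquad\text{and}\qquad m\ot m^\vee\cong E . \]
Choose an isomorphism $\pi_m\colon m\to\Se m$ and extend it to a natural isomorphism $\pi\colon\id\to\Se$ on $\M_0\simeq\Vect$. The scalar $\tr(\pi_m)$ is a composite $\one_+\to E\to\one_+$ of two non-zero maps. Since $E$ is semisimple and contains $\one_+$ exactly once, $\tr(\pi_m)\neq0$. This holds also when the characteristic divides $|U|$.

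For $u\in U$ we have $u\ot m\cong m$. Hence $\pi_{u\ot m}$ is a multiple of $c_u\ot\pi_m$, and
\[ \tr(\pi_{u\ot m})=\tr(\pi_m)=\tr(c_u)\,\tr(\pi_m)=\tr(c_u\ot\pi_m). \]
So the two maps agree. By additivity and iteration we obtain, for every $n\in\mathbb Z$, a natural isomorphism $\pi^n\colon\id\to\Se^n$ on $\M_0$ with
\begin{equation}\label{pi}
\pi^n_{a\ot t}=c^n_a\ot\pi^n_t\qquad(a\in\Pt,\ t\in\M_0).
\end{equation}

\smallskip\noindent\emph{Step 4: strictness.}
Let $x\in H$ have degree $n$, and let $(g_+\oplus g_-,\gamma)$ be its extension to $\T$. For $t\in\M_0$ let
\[ \psi_t\colon\quad g_+\ot t\xrightarrow{\ s\ }t\ot g_+\hookrightarrow t\ot E\longrightarrow t \]
be given by the action of $E$. Because $E$ is a commutative group algebra, $\psi$ is a natural isomorphism of right $E$-modules. By \eqref{sym},
\begin{equation}\label{psi}
\psi_{a\ot t}=(\id_a\ot\psi_t)\circ(\tau_a\ot\id_t)\qquad(a\in\Pt).
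\end{equation}
Define natural isomorphisms in $\M$ by
\[ \phi_t:=\big((\pi^n_t)^{-1}\ot\id\big)\circ\gamma_t\circ\psi_t^{-1}\colon\quad t\longrightarrow t\ot_Eg_-\qquad(t\in\M_0). \]
Equations \eqref{mult}, \eqref{tau}, \eqref{pi} and \eqref{psi} give $\phi_{a\ot t}=\id_a\ot\phi_t$ for $a\in\Pt$.

Now $\phi_m\colon E\to g_-$ is an isomorphism of right $E$-modules. The multiplication $E\ot m\to m$ is a morphism in $\M_0$, and its image under $-\ot_Eg_-$ is the left action of $E$ on $g_-$. Naturality of $\phi$ for this morphism, together with $\phi_{E\ot m}=\id_E\ot\phi_m$, shows that $\phi_m$ is also left $E$-linear. Hence $g_-$ is isomorphic to the unit object $E$ of $\B$.
\end{proof}

Since $\kappa(x^k)=\kappa(x)^{k^2}$, a single class $x$ can be made strict if and only if $\kappa(x)=1$. We first apply this to the Radford class.

\begin{cor}\label{unimodular}
A finite tensor category $\A$ is Morita equivalent to a unimodular one if and only if $\kappa(r_\A)=1$. A pivotal finite tensor category $(\A,p)$ is pivotal Morita equivalent to a unimodular pivotal one if and only if $\kappa(r_\A)=1$ and $\tr(p_{\DD_\A})=1$.
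\end{cor}

\begin{proof}
By (M4), the underlying object of $\T_*(r_\A)$ is $\DD_\B$. So $\B$ is unimodular if and only if $\T_*(r_\A)$ is strict, which gives the first statement. For the second, use Lemma \ref{pme} and take for $H$ the subgroup generated by $p$ and $r_\A$. We have $\rho(p)=(\one,\chi)$ with $\chi(u)=\tr(p_u)$, and therefore $\kappa(p^jr_\A^k)=\tr(p_{\DD_\A})^{jk}\kappa(r_\A)^{k^2}$.
\end{proof}

\section{Pivotal Morita theory and the center}\label{sec:center}

\subsection{Pivotal structures on the center}

Let $x=(g,\gamma)$ have degree $1$. For a central object $(z,\beta)$ define $P^x_z\colon z\to\Se z$ by
\begin{equation}\label{Px}
P^x_z\ot\id_g=\gamma_z\circ\beta_g .
\end{equation}
If $x=p$ is a pivotal structure, this is the usual induced structure $P^p_z=p_z$.

\begin{thm}[Shimizu \cite{Sh1,Sh2}]\label{shimizu}
For a finite tensor category $\A$, the assignment $x\mapsto P^x$ is a bijection from $\Gamma_1(\A)$ to the set of pivotal structures on $\Z(\A)$. The structure $P^x$ is ribbon if and only if $x^2=r_\A$.
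\end{thm}

\begin{lem}\label{sigma}
For every Morita context $\T$ and every $x\in\Gamma_1(\A)$, the equivalence $\Sigma_\T$ carries $P^x$ to $P^{\T_*(x)}$.
\end{lem}

\begin{proof}
Extend $x$ to a structure $(g,\gamma)$ on $\T$. For $(z,\beta)\in\Z(\T)$ define $P_z$ by \eqref{Px}. Its two components are $P^x_{z_+}$ and $P^{\T_*(x)}_{z_-}$. Since $\Sigma_\T$ is the composite $\Z(\A)\simeq\Z(\T)\simeq\Z(\B)$, it is enough to show that $P_z$ is a morphism in $\Z(\T)$.

Naturality of $\gamma$ gives $(\Se(\beta_t)\ot\id_g)\circ\gamma_{z\ot t}=\gamma_{t\ot z}\circ(\id_g\ot\beta_t)$. Precompose with $\beta_g\ot\id_t$. The left side becomes
\[ \big([\Se(\beta_t)\circ(P_z\ot\id_{\Se t})]\ot\id_g\big)\circ(\id_z\ot\gamma_t). \]
The right side becomes $(\id\ot\gamma_z)\circ(\gamma_t\ot\id_z)\circ\beta_{g\ot t}$. By naturality of $\beta$ with respect to $\gamma_t$, this equals
\[ \big([(\id_{\Se t}\ot P_z)\circ\beta_{\Se t}]\ot\id_g\big)\circ(\id_z\ot\gamma_t). \]
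So the expressions in square brackets agree, as required.
\end{proof}

\begin{defi}
Let $\C$ be a pivotal center. Choose a braided equivalence $\C\simeq\Z(\A)$, and let $P^x$ be the pivotal structure transported from $\C$. The \emph{anomaly} of $\C$ is $\kappa(\C):=\kappa(x)$.
\end{defi}

By Theorem \ref{SY}, two choices differ by some $\Sigma_\T$. Lemma \ref{sigma} and Theorem \ref{invariance} then show that $\kappa(\C)$ does not depend on the choice. It is clear from the definition that $\kappa(\C\boxtimes\C')=\kappa(\C)\kappa(\C')$.

\subsection{The classification}

\begin{thm}\label{classification}
\begin{itemize}
\item[\rm(i)] Let $(\A,p)$ and $(\B,q)$ be pivotal finite tensor categories. A Morita context $\T$ from $\A$ to $\B$ underlies a pivotal Morita equivalence if and only if $\Sigma_\T$ is pivotal.
\item[\rm(ii)] A pivotal center $\C$ is equivalent, as a pivotal braided category, to the center of a pivotal finite tensor category if and only if $\kappa(\C)=1$.
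\item[\rm(iii)] The Drinfeld center induces a bijection from pivotal Morita classes of pivotal finite tensor categories to equivalence classes of pivotal centers with anomaly $1$. The classes of spherical categories correspond to the ribbon ones.
\end{itemize}
\end{thm}

\begin{proof}
(i) By Lemma \ref{pme}, the first condition says that $\T_*(p)=q$. By Lemma \ref{sigma}, the second says that $P^{\T_*(p)}=P^q$. These are equivalent by Theorem \ref{shimizu}.

(ii) The condition is necessary because pivotal structures are strict. Conversely, let $\C\simeq(\Z(\A),P^x)$ with $\kappa(x)=1$. Theorem \ref{strict} provides a Morita context $\T$ from $\A$ to some $\B$ such that $q=\T_*(x)$ is strict. Then $q$ is a pivotal structure on $\B$, and $\C\simeq(\Z(\B),P^q)$ by Lemma \ref{sigma}.

(iii) The map is well defined by (i), or by \cite[Thm.\,5.16]{FGJS}. It is injective by (i) and Theorem \ref{SY}, and its image is given by (ii). Finally, $P^p$ is ribbon if and only if $p^2=r_\A$, that is, if and only if $p$ is spherical.
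\end{proof}

In particular, the pivotal Morita classes within the Morita class of $\A$ correspond bijectively to the orbits of the Brauer--Picard group of $\A$ on the finite set $\{x\in\Gamma_1(\A)\mid\kappa(x)=1\}$.

\subsection{The anomaly in terms of Lagrangian algebras}

Let $I\colon\A\to\Z(\A)$ be right adjoint to the forgetful functor. We recall its description from \cite{Sh3}. The object underlying $I(u)$ is the end $\int_tt\ot u\ot t^\vee$, with projections $e_t$. The counit of the adjunction is $e_\one$, and the half-braiding $\beta$ satisfies
\begin{equation}\label{end}
e_t=\big([(\id_t\ot e_\one)\circ\beta_t]\ot\id_{t^\vee}\big)\circ(\id\ot\coev_t).
\end{equation}
If $s$ and $t$ are non-isomorphic simple objects, then $(e_s,e_t)$ is an epimorphism. Indeed, write $\A$ as the category of modules over an algebra $R$. Then $\int_tt\boxtimes t^\vee$ corresponds to the bimodule $R$, the map $R\to\mathrm{End}_\Bbbk(s)\oplus\mathrm{End}_\Bbbk(t)$ is onto, and the functor $a\boxtimes b\mapsto a\ot u\ot b$ is exact.

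\begin{prop}\label{scalar}
Let $x=(g,\gamma)\in\Gamma_1(\A)$, let $\theta$ be the twist of $P^x$, and let $u\in\A$ be invertible. Then $\theta_{I(u)}$ is a scalar if and only if $u\cong g^\vee$. In that case the scalar is $\kappa(x)^{-1}$.
\end{prop}

\begin{proof}
Let $(z,\beta)\in\Z(\A)$ and let $f\colon z\to u$ be a morphism in $\A$. Compose \eqref{twist} with $f$, and move $f$ through $\beta_z$ and around the duality. Since $\tr(c_u)=1$, the result is
\[ (f\circ\theta_z)\ot\id_u=\big(\id_u\ot[c_u^{-1}\circ\Se(f)\circ P^x_z]\big)\circ\beta_u . \]
By \eqref{Px} and naturality of $\gamma$ we have $[\Se(f)\circ P^x_z]\ot\id_g=\gamma_u\circ(\id_g\ot f)\circ\beta_g$. With $\tau$ as in \eqref{tau}, this gives
\begin{equation}\label{key}
(f\circ\theta_z)\ot\id_{u\ot g}=(\id_u\ot\tau_u)\circ(\id_{u\ot g}\ot f)\circ\beta_{u\ot g}.
\end{equation}

Suppose that $u=g^\vee$. Naturality of $\beta$ for $\ev_g$ gives
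\[ (\id_{u\ot g}\ot f)\circ\beta_{u\ot g}=(\ev_g^{-1}\ot\id_u)\circ(f\ot\ev_g). \]
Naturality of $\tau$ for $\coev_g$, together with $\tau_g=\kappa(x)\,\id$, gives $\tau_u=\kappa(x)^{-1}\ev_g^{-1}\circ\coev_g^{-1}$. By the snake identity, \eqref{key} then reduces to $f\circ\theta_z=\kappa(x)^{-1}f$. For $z=I(u)$ and $f=e_\one$, the adjunction yields $\theta_{I(u)}=\kappa(x)^{-1}\id$.

Conversely, suppose that $\theta_{I(u)}$ is a scalar. Then \eqref{key} for $f=e_\one$, combined with \eqref{end}, shows that $e_{u\ot g}$ factors through $e_\one$. So $(e_\one,e_{u\ot g})$ is not an epimorphism, and hence $u\ot g\cong\one$.
\end{proof}

A \emph{Lagrangian algebra} in $\Z(\A)$ is a simple commutative algebra whose Frobenius--Perron dimension equals that of $\A$. By \cite[Thm.\,A]{SY}, these are exactly the algebras $L_\M=\Sigma_\T^{-1}(I_\B(\one))$ attached to indecomposable exact modules $\M$. Moreover $I_\B$ is a tensor equivalence from $\B$ to the category of $I_\B(\one)$-modules \cite[Sect.\,2]{SY}. Applying Proposition \ref{scalar} to $\B$, and using Lemmas \ref{sigma} and \ref{pme}, we obtain:

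\begin{cor}\label{lagrangian}
Let $L$ be a Lagrangian algebra in a pivotal center $\C$. Up to isomorphism there is exactly one invertible $L$-module on which the twist acts by a scalar, and this scalar is $\kappa(\C)^{-1}$. The category $\C$ contains a Lagrangian algebra with trivial twist if and only if $\kappa(\C)=1$. If $\A$ is pivotal, then an indecomposable exact module $\M$ admits a pivotal structure if and only if $\theta_{L_\M}=\id$.
\end{cor}

\section{Fusion categories and Hopf algebras}\label{sec:examples}

\subsection{Fusion categories}

\begin{ex}\label{pointed}
Let $\A$ be a pointed fusion category, and denote the self-braiding on $\Inv(\Z(\A))$ by $Q$. Then $c$ is a pivotal structure on $\A$. The elements of $\Gamma_1(\A)$ are the classes $cz$ with $z\in\Inv(\Z(\A))$, and $\kappa(cz)=Q(z)$. For $\A=\Vect_{\mathbb Z/N}$, such a $z$ is a pair $(u,\chi)$ of a group element and a character, and $Q(z)=\chi(u)$. So every root of unity in $\Bbbk$ is an anomaly.

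It follows that anomalies can be cancelled. If $\A$ is any finite tensor category whose center has a pivotal structure with anomaly of order $N$, then $\A\boxtimes\Vect_{\mathbb Z/N}$ is Morita equivalent to a pivotal category.
\end{ex}

For a modular fusion category $\C$ over $\mathbb C$, let $G(\C)=\sum_z\theta_z\dim(z)^2$ be its Gauss sum, where $z$ runs over the simple objects.

\begin{cor}
Let $\C$ be a modular fusion category over $\mathbb C$. If the Witt class of the braided category $\C$ is trivial, then $\kappa(\C)^4=1$ and
\[ G(\C)=\kappa(\C)^{-1}\sqrt{\dim\C}. \]
Consequently, $\C$ is ribbon equivalent to the center of a spherical fusion category if and only if its Witt class is trivial and $G(\C)$ is a positive real number.
\end{cor}

\begin{proof}
The Witt class is trivial if and only if $\C$ is braided equivalent to $\Z(\A)$ for a fusion category $\A$ \cite[Prop.\,5.8]{DMNO}. Let $P^x$ be the pivotal structure of $\C$. Then $x^2=r_\A$, which is strict because fusion categories are unimodular. So $\kappa(x)^4=\kappa(x^2)=1$.

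Let $\A_0$ be $\Vect_{\mathbb Z/2}$ with the non-trivial associator. Its center is pointed with group $(\mathbb Z/2)^2$, and $Q$ takes the values $1,1,i,-i$. Choose $z$ with $Q(z)=i$ and put $\C_0=(\Z(\A_0),P^{cz})$, so that $\kappa(\C_0)=i$. By \eqref{Px}, $P^{cz}_w$ is $c_w$ times the double braiding of $w$ and $z$. Hence every simple $w$ has dimension $\pm1$ and twist $Q(wz)/Q(z)$. All simple objects are self-dual, so $\C_0$ is ribbon, and $G(\C_0)=2/i$.

Choose $j\ge0$ with $\kappa(\C)\,i^j=1$. By Theorem \ref{classification}, $\C\boxtimes\C_0^{\boxtimes j}$ is the center of a spherical category $\B$. This is a fusion category, being Morita equivalent to one. By M\"uger's theorem \cite[Thm.\,1.2]{Mu}, $G(\Z(\B))=\dim\B=\sqrt{\dim\Z(\B)}$. Thus $G(\C)\,(2/i)^j=2^j\sqrt{\dim\C}$, which is the asserted formula. The last statement now follows from Theorem \ref{classification}.
\end{proof}

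\subsection{Hopf algebras}

Let $R$ be a finite-dimensional Hopf algebra with antipode $S$, and let $\A=\Rep(R)$. The functor $\Se^n$ twists the action on a module by $S^{2n}$. The invertible objects are the modules $\Bbbk_\chi$ given by characters $\chi$, and on them $c$ is the identity map of $\Bbbk$.

A natural family of linear isomorphisms $\gamma_V\colon\Bbbk_\chi\ot V\to\Se^nV\ot\Bbbk_\chi$ satisfying \eqref{mult} is the action of a group-like element $\ell\in R$. It consists of module maps if and only if
\begin{equation}\label{pair}
S^{2n}(h)=\chi(h_{(1)})\;\ell\,h_{(2)}\,\ell^{-1}\;\chi^{-1}(h_{(3)})\qquad(h\in R).
\end{equation}
Thus $\Gamma_n(\A)$ is the set of pairs $(\ell,\chi)$ that satisfy \eqref{pair}, the product is componentwise, and
\[ \kappa(\ell,\chi)=\chi(\ell). \]
For $n=1$ these are the \emph{pairs in involution}, and such a pair is called \emph{modular} if $\chi(\ell)=1$ \cite{CM}. The class $r_\A$ is given by Radford's formula for $S^4$ \cite{Ra,ENO1}. Its entries are the distinguished group-like elements $a\in R$ and $\alpha\in R^*$, or their inverses, depending on conventions. Theorem \ref{strict} and Corollary \ref{unimodular} now give:

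\begin{cor}\label{hopf}
The category $\Rep(R)$ is Morita equivalent to a pivotal tensor category if and only if $R$ has a modular pair in involution. It is Morita equivalent to a unimodular tensor category if and only if $\alpha(a)=1$.
\end{cor}

For the next two examples let $\Bbbk$ have characteristic zero and let $\zeta$ be a primitive $M$th root of unity. Take integers $a_i,b_i$ such that $\zeta^{a_ib_i}$ has order $N_i>1$ and $a_ib_{i'}+a_{i'}b_i\equiv0\pmod M$ for $i\ne i'$. Let $R$ be the bosonized quantum linear space generated by a group-like element $K$ and elements $X_i$, with
\begin{gather*}
K^M=1,\qquad X_i^{N_i}=0,\qquad KX_i=\zeta^{b_i}X_iK,\qquad X_iX_{i'}=\zeta^{a_ib_{i'}}X_{i'}X_i\quad(i\ne i'),\\
\Delta(X_i)=X_i\ot1+K^{a_i}\ot X_i .
\end{gather*}
Then $S^2(X_i)=\zeta^{-a_ib_i}X_i$. Write $\ell=K^j$ and $\chi(K)=\zeta^k$. Checking \eqref{pair} on generators gives
\begin{equation}\label{qls}
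\Gamma_n=\{(j,k)\in(\mathbb Z/M)^2\mid b_ij+a_ik\equiv-na_ib_i\text{ for all }i\},\qquad\kappa(j,k)=\zeta^{jk}.
\end{equation}

\begin{ex}
Let $M\ge5$ be prime, $(a_1,b_1)=(1,1)$ and $(a_2,b_2)=(2,-2)$. By \eqref{qls}, each $\Gamma_n$ has exactly one element, namely $(-3n/2,\,n/2)$, with division taken modulo $M$. If $x$ is the element of degree $1$, then necessarily $x^2=r_\A$, and $\kappa(x)=\zeta^{-3/4}\neq1$. So $\Z(\Rep(R))$ is a ribbon category, but no tensor category that is Morita equivalent to $\Rep(R)$ admits a pivotal structure.

This $R$ is a book Hopf algebra. That such algebras can fail to have a modular pair in involution was discovered by Halbig and Kr\"ahmer \cite{HK}. Corollary \ref{hopf} turns their observation into a statement about the whole Morita class.
\end{ex}

\begin{ex}
Let $N>4$ be even and $M=4N$, and take a single generator with $(a_1,b_1)=(2,2)$. The integrals of $R$ and $R^*$ have degree $N-1$ in the nilpotent generator, so $r_\A=(\pm2(N-1),\pm2(N-1))$. Equation \eqref{qls} for $n=2$ forces both signs to be positive. Hence $x=(N-1,N-1)\in\Gamma_1$ satisfies $x^2=r_\A$, and $P^x$ is ribbon. Its anomaly $\zeta^{(N-1)^2}$ is a primitive $4N$th root of unity. Taking Deligne powers, we see that every root of unity is the anomaly of a ribbon center.
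\end{ex}

\begin{rem}
Pivotal and spherical structures are expected to give homotopy fixed points for $SO(2)$ and $SO(3)$ in the Morita $3$-category \cite{DSS}; for fusion categories see \cite{FST}. It is natural to guess that the anomaly of a class of degree $1$ is the obstruction in $H^4(BSO(2);\Bbbk^\times)$ to extending it to an $SO(2)$ fixed point. Theorem \ref{classification} would then say that every such fixed point has a pivotal representative. We have not proved this identification, and none of the results above depend on it.
\end{rem}

\end{document}
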